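\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\M}{{\cal M}}
\newcommand{\PP}{{\cal P}}
\newcommand{\TT}{{\cal T}}
\def\eq#1{(\ref{#1})}

\begin{document}

\title{Growth of the spectral rigidity \\ beyond a pitchfork bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a lower bound for the spectral rigidity of two coupled quartic oscillators, averaged over a very short interval of the coupling. It holds uniformly through a pitchfork bifurcation and needs no assumption about the surrounding chaotic motion. The bound has two terms. The first is the known peak of height $\hbar^{-1/2}$, here summed over all repetitions. The second is new and equals $(S_A-S_L)/48\pi\hbar$, where $S_A-S_L$ is the action difference of the parent and daughter orbits. It comes from the tori of the newborn island. It overtakes the peak at a distance of order $\hbar^{1/4}$ from the bifurcation, and carries the rigidity to within a factor $\log^4(1/\hbar)$ of the order $1/\hbar$ found in integrable systems.
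\end{abstract}

\section{Introduction}

The fluctuations of a quantum spectrum carry information about the classical motion. At short range they are expected to be Poissonian if the motion is integrable \cite{BT77}, and to follow random matrix theory if it is chaotic \cite{BGS}. At long range the two cases differ in size. The spectral rigidity $\Delta(L)$ \cite{DM} saturates, and for two degrees of freedom Berry's theory \cite{Be85} predicts a saturation value of order $1/\hbar$ in the first case and $\log(1/\hbar)$ in the second.

Typical systems lie between these limits, and their periodic orbits bifurcate. Berry, Keating and Prado \cite{BKP} showed that a single bifurcation lifts the number variance of a quantum map. Competition among bifurcations was then used to predict the moments of spectral and transport fluctuations \cite{BKS,KPS}, and related effects were seen in billiards \cite{Mak}. Guti\'errez, Brack, Richter and Sugita \cite{GBRS} treated a pitchfork bifurcation of the quartic oscillator, at which a libration A becomes stable and emits a pair of unstable orbits L. They added the uniform approximation \cite{OH,SS} for the primitive orbits to a random matrix term, assumed to represent all other orbits, and obtained a saturation value of order $\hbar^{-1/2}$. They found a further enhancement from the interference of A and L, and noted that it averages out once $S_A-S_L\gg\hbar$.

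These estimates treat each repetition number as fixed while $\hbar\to0$, and they do not exclude cancellations by the remaining orbits. Rigorous lower bounds for the fluctuations are known in other settings, such as negative curvature \cite{JPT} and billiards with a continuous family of periodic orbits \cite{EPT}. Recent rigorous work on long orbits concerns Anosov flows \cite{Moy}.

Here we show that the bifurcation has a much larger effect in the regime $S_A-S_L\gg\hbar$. In the fully symmetric class,
\beq\label{intro}
\Delta(L)\;\geq\;(1-o(1))\,\frac{S_A-S_L}{48\pi\hbar}
\eeq
on average over a short interval of the coupling. The full bound, Eq.~\eq{main}, also contains the peak found in Ref.~\cite{GBRS}. The orbits responsible for \eq{intro} can be far longer than the Ehrenfest time of the chaotic sea. We isolate them by giving the coupling a small imaginary part, which damps every trajectory that leaves the axes. This use of a nonnegative perturbation is borrowed from spectral averaging for random operators \cite{Weg,CH}. In Sec.~\ref{sec2} we derive the classical normal form. In Sec.~\ref{sec3} we evaluate the contributions of short and long repetitions to the staircase function, and in Sec.~\ref{sec4} we combine them into the bound for the rigidity.

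\section{The quartic oscillator near the bifurcation}
\label{sec2}

The Hamiltonian is
\beq
H_\al=\tfrac12(p_x^2+p_y^2)+\tfrac14(x^4+y^4)+\al W,\qquad W=\tfrac12x^2y^2 .
\eeq
Actions scale as $E^{3/4}$, so the limit $E\to\infty$ is equivalent to $\hbar\to0$ with $E$ near $1/4$. We use the latter form. The librations A along the axes have the stability trace \cite{Yos}
\beq\label{trace}
\Tr\,{\rm M}=4\cos\left(\tfrac\pi2\sqrt{1+8\al}\right)+2 .
\eeq
We study the bifurcation at $\al=10$, as in Ref.~\cite{GBRS}, and assume throughout that
\beq\label{range}
\ep=\al-10,\qquad |\ep|\log^2(1/\hbar)\to0 .
\eeq

Let $c(\vp)={\rm cn}(\vp,1/\sqrt2)$, so that $\ddot c=-c^3$ and $2\dot c^2=1-c^4$. Its half period is $T=2{\bf K}$, with ${\bf K}=K(1/\sqrt2)$. The substitution $x=uc(\vp)$, $p_x=u^2\dot c(\vp)$, $J=u^3/3$ is canonical. The energy of the $x$ motion is $G(J)=u^4/4$, with $G'=u$ and $G''=u^{-2}$. The reflection $x\to-x$ shifts $\vp$ by $T$. On A we have $J=J_A(E)=(4E)^{3/4}/3$ and $S_A=2TJ_A$.

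The transverse motion obeys the Lam\'e equation $\ddot y+\al c^2y=0$ \cite{BMT}. At $\al=10$ it has the periodic solution $\xi=1-\frac53c^4$. Hence it has a fundamental matrix $\Xi(\vp)\left(\begin{smallmatrix}1&b\vp\\0&1\end{smallmatrix}\right)$, where $\Xi$ is $T$-periodic and unimodular, with first column $(\xi,\dot\xi)$. We make two further canonical substitutions,
\begin{align*}
(y,p_y,\vp)&\to\big(u^{-1/2}y,\;u^{1/2}p_y,\;\vp-yp_y/2u^3\big),\\
(y,p_y)&\to\Xi(\vp)(y,p),\qquad J\to J-H_2+\tfrac12bp^2,
\end{align*}
where $H_2=\frac12(p_y^2+10c^2y^2)$ is evaluated at $\Xi(\vp)(y,p)$. Give $y$, $p$, $\ep$ the weights 1, 2, 2. Up to terms of weight at least 5,
\begin{align}
H&=G(J)+u\left[\tfrac12bp^2+\tfrac12\ep c^2\xi^2y^2\right]+u^{-2}v(\vp)\,y^4,\label{nf}\\
v&=\tfrac14\xi^4-5c\dot c\,\xi^3\dot\xi-\tfrac18(\dot\xi^2+10c^2\xi^2)^2 .\nonumber
\end{align}
The second term of $v$ comes from the shift of $\vp$, and the third from the shift of $J$.

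The means over $\vp$ follow from $\langle c^2\rangle_\vp=\pi/2{\bf K}^2$ and $\langle c^{n+2}\rangle_\vp=\frac{n-1}{n+1}\langle c^{n-2}\rangle_\vp$. The three terms of $v$ have the means $13072$, $25600$ and $-147200$, each divided by $118503$. Thus
\beq
a=\langle c^2\xi^2\rangle_\vp=\frac{4\pi}{27{\bf K}^2},\qquad
q=-\langle v\rangle_\vp=\frac{272}{297},\qquad b=\frac38 .
\eeq
The value of $b$ comes from comparing the first-order result $\Tr\,{\rm M}=2-4T^2ab\,\ep$ with Eq.~\eq{trace}, which gives $2-8\pi\ep/9$.

For a small scale $\rho\gtrsim|\ep|^{1/2}$ we put
\beq
y=\rho Y,\quad p=\rho^2P,\quad \tau=\rho t,\quad \mu=\ep/\rho^2,\quad h=\hbar/\rho^3 .
\eeq
Then $H=G(J)+\rho^4k$. The function $k$ is analytic and uniformly bounded for bounded $Z=(Y,P)$, and its mean over $\vp$ is $k_0+O(\rho)$, with
\beq\label{k0}
k_0=u\left(\tfrac12bP^2+\tfrac12\mu aY^2-qu^{-3}Y^4\right).
\eeq
For $\mu=u=1$ this is a well with two saddles at the height $\lambda_*=a^2/16q$. We call the closed well, with its separatrix, the island. No orbit outside it is periodic. The period of the oscillation with energy $\lambda$ and amplitude $Y_\lambda$ is
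\[
\TT(\lambda)=\frac4{\sqrt b}\int_0^{\pi/2}\left[a-2qY_\lambda^2(1+\sin^2\theta)\right]^{-1/2}d\theta .
\]
It has positive derivative and diverges at $\lambda_*$. The saddles are the L orbits, so
\beq\label{dS}
S_A-S_L\sim2Tu^3\lambda_*\ep^2=\frac{11\pi^2}{1836\,{\bf K}^3}\,(4E)^{3/4}\ep^2 .
\eeq
This difference continues analytically to $\ep<0$ (see Sec.~\ref{short}). We measure the distance from the bifurcation by $X$, where
\beq
X^2=(S_A-S_L)/2\hbar,\qquad {\rm sign}\,X={\rm sign}\,\ep .
\eeq

Finally we remove $\vp$ from $k$ by Neishtadt's method \cite{Nei}. Let $\tilde k_n$ be the zero-mean part of $k$ after $n$ steps. Solve $G'\partial_\vp\Omega_n=\tilde k_n$ and apply the time-one flow of $\rho^4\Omega_n$ in the direction that cancels $\tilde k_n$. The Poisson bracket in $Z$ carries a factor $\rho^{-3}$. By Cauchy's estimate, $|\tilde k_{n+1}|\leq C\rho|\tilde k_n|/\eta$ on a complex domain reduced by $\eta$. A first step with fixed $\eta$ leaves $\tilde k_1=O(\rho)$. After that we take $\eta$ to be a large multiple of $\rho$, which allows of order $1/\rho$ steps, each halving the remainder. On any fixed bounded region of $Z$ this gives
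\beq\label{neish}
H=G(J)+\rho^4\left[\bar k(J,Z;\mu)+O(e^{-1/C\rho})\right],\qquad \bar k=k_0+O(\rho).
\eeq
These estimates hold with all derivatives, and $\sum_n\Omega_n$ converges absolutely and uniformly with all derivatives. All the functions are even in $Z$.

\section{Semiclassical staircase function}
\label{sec3}

Let $E_i$ be the levels of the class EES, whose states are even under $x\to-x$, $y\to-y$ and $x\leftrightarrow y$. Let $N(E)$ be their staircase function. We select a band of periods with a smooth even function $\psi$, where $0\leq\psi\leq1$ and the support of $\psi$ is compact and excludes zero:
\beq\label{F}
F(E,\al)=\sum_ig\!\left(\frac{E-E_i}{\hbar\rho}\right),\qquad
g(\omega)=\int\frac{\psi(\tau)}{2\pi i\tau}\,e^{i\tau\omega}d\tau .
\eeq
Thus $F$ is obtained from $N$ by multiplying the Fourier component $e^{iEt/\hbar}$ by $\psi(\rho t)$. Let $U(t)=e^{-itH/\hbar}$, and let $\chi_1$ be a fixed narrow cutoff equal to 1 near $1/4$. Then
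\beq\label{Ft}
F=\int\frac{\psi(\rho t)}{2\pi it}\,e^{iEt/\hbar}\,\Tr_{\rm EES}\left[\chi_1(H)U(t)\right]dt+O(\hbar^\infty).
\eeq
Negative times give the complex conjugate, so we discuss $t>0$. We need two cases. For short repetitions $\rho=1$. For long repetitions $\ep\geq\hbar^{2/5}$ and $\rho^2=\ep(1+o(1))$, so that $\mu\to1$ and $h=O(\hbar^{2/5})$. Energy averages $\langle\cdot\rangle_E$ run over $|E-\frac14|\leq w$, where $\hbar^{1/3}\lesssim w\to0$. We fix $\delta=1/100$.

We use three standard facts about the Weyl quantization $\Op$.

(a) An analytic canonical map near a closed orbit is quantized by a microlocally unitary operator, with a Bloch condition along the orbit, under which symbols transform classically up to $O(\hbar^2)$ \cite[Theorem 2.4]{HS}. We apply this to the substitutions leading to Eq.~\eq{nf}, which do not depend on $\al$. The first sends the eigenfunctions of the $x$ motion to Fourier modes in $\vp$. The second is generated by an even Hamiltonian, and the third is a $\vp$-dependent metaplectic operator. All three respect the reflections. States even in $x$ and $y$ therefore become even functions of $y$ on which $J$ takes the values $J_m=2\pi\hbar(m+\vartheta)/T$, with a constant $\vartheta$. We write $\Tr_+$ for the trace on this space.

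(b) Suppose that the derivatives of a Hamiltonian of order two and higher are bounded. Then Egorov's theorem holds for bounded times, to all orders in the Planck constant $h$, with constants depending only on those bounds. This includes symbols that vary on the scale $h^{1/2-\delta}$ \cite{BR,Zw}. In the variables $(\vp,J/\rho^3,Y,P)$ the generator $\rho^{-4}H$ has such bounds for bounded $Z$, uniformly in $\rho$. The fast rotation of $\vp$ enters only through a first derivative.

(c) In a compact range of regular energies of a single one-dimensional well $k$, the eigenvalues of $\Op(k)$ are $k(I_n)+O(h^2)$, uniformly in smooth parameters \cite{CdV}. Here $I$ is the action variable and $I_n=h(n+\frac12)$. For even $k$ the eigenfunctions have parity $(-1)^n$.

\subsection{Averaging over the coupling}

Let $Q$ be a real even function whose Fourier transform $\hat Q$ is smooth, lies between 0 and 1, equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. We define
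\beq\label{M}
\M F(\al)=\int_{|\beta|\leq\hbar^{-\delta}}Q(\beta)\,F(\al+\hbar\beta/\kappa)\,d\beta .
\eeq
For short repetitions $\kappa$ will be a small constant. For long ones $\kappa=\kappa_0\rho$, with $\kappa_0$ a large constant.

This average removes the trajectories that collect too much of $W$. Let $B$ be a $\beta$-independent cutoff at a scale $\rho'\gtrsim\rho$, where $\rho'=1$ means an ordinary phase space cutoff. Suppose that all trajectories from its support stay in a bounded region of the scaled variables up to a time $t'=O(1/\rho')$, and that they satisfy
\[
\int_0^{t'}W\,dt\geq\kappa',\qquad\text{where }\kappa'\geq3\kappa\text{ and }\kappa'\asymp\rho' .
\]
We claim that for each fixed $n\geq0$,
\beq\label{kill}
\big\|\M\left[\beta^nU(t)B\right]\big\|=O(\hbar^\infty)\qquad\text{uniformly for all }t\geq t' .
\eeq

Since $0\leq W\leq H_0$, the operators $H_\al$ form a holomorphic family. For ${\rm Im}\,\al\leq0$ and $t\geq0$, $U_\al(t)$ is a contraction. It is holomorphic in $\al$ and strongly continuous up to the real axis, as one sees from $U=\lim_l(1+itH/l\hbar)^{-l}$. Fix $M>0$, put $\sigma=M\log(1/\hbar)/\kappa'$, and move the contour in Eq.~\eq{M} to ${\rm Im}\,\al=-\hbar\sigma$. By the Paley--Wiener theorem $Q$ still decays rapidly in ${\rm Re}\,\beta$, and it grows at most by $e^{2\kappa\sigma}\leq\hbar^{-2M/3}$. The vertical sides contribute $O(\hbar^\infty)$.

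On the new contour we use the parametrix familiar from damped waves \cite{Sj}. With $\al$ real, write $U_{\al-i\hbar\sigma}(t)B=U_\al(t)B(t)$, so that
\[
\partial_tB(t)=-\sigma\,U_\al(-t)WU_\al(t)\,B(t).
\]
By (b) this equation can be solved order by order for $t\leq t'$. Since $\sigma\rho'=O(\log(1/\hbar))$, the symbol is $\exp(-\sigma\int_0^tW\,dt)$ times a series in $\hbar/\rho'^3$. Its coefficients are supported in the support of $B$, and all their derivatives are bounded by powers of $\log(1/\hbar)$. Duhamel's formula and the contraction property bound the truncation error by any desired power of $\hbar$. Hence $\|B(t')\|\leq\hbar^M\log^C(1/\hbar)$. The evolution after $t'$ cannot increase this norm. The integral is therefore $O(\hbar^{M/4})$, and since $M$ is arbitrary, Eq.~\eq{kill} follows.

The factor $\chi_1(H)$ in Eq.~\eq{Ft} has trace norm $O(\hbar^{-2})$. By Taylor's formula it is a polynomial in $\beta$, up to any power of $\hbar$ in that norm. So Eq.~\eq{kill} allows us to discard such a cutoff $B$ from $\M F$.

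We now determine what can be discarded. If $W$ vanishes along a trajectory on a time interval, analyticity gives $x\equiv0$ or $y\equiv0$. By compactness, trajectories starting outside a fixed neighbourhood of the two A orbits collect a fixed positive amount of $W$ in any fixed time. For short repetitions we can thus keep an arbitrarily small fixed neighbourhood of A, by choosing $\kappa$ small.

For long repetitions we must get closer. Put $\nu=(y^4+p^2)^{1/4}$, and consider a shell $\rho'/2\leq\nu\leq2\rho'$ with $\rho\leq\rho'\ll1$. In the variables of scale $\rho'$, Eq.~\eq{nf} gives
\[
\frac{dY}{d\tau}=ubP+O(\rho'),\quad \frac{dP}{d\tau}=O(|Y|+\rho'),\quad
\frac W{\rho'^2}=\tfrac12uc^2\xi^2Y^2+O(\rho').
\]
During a small fixed time $\tau_*$, $\nu$ changes by less than a factor 2. Also $Y$ cannot stay near zero throughout, for then $P$ would be nearly constant and of order 1, and would move $Y$. Thus $\int_0^{\tau_*}Y^2d\tau$ is bounded below. The fast factor $c^2\xi^2$ averages to $a>0$, and we obtain, with a constant $\eta_*>0$,
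\beq\label{shell}
\int_0^{\tau_*/\rho'}W\,dt\geq\eta_*\rho' .
\eeq

Choose $\Lambda$ so large that $\eta_*\Lambda\geq3\kappa_0$, that $\tau_*/\Lambda$ lies below the positive part of the support of $\psi$, and that the island lies in $\nu<\Lambda\rho$. Equations \eq{kill} and \eq{shell} remove the $O(\log(1/\hbar))$ dyadic shells with $\rho'\geq\Lambda\rho$.

At each fixed $t$, we split the remaining region $\nu\leq2\Lambda\rho$ into a bounded number of pieces that are small in $J$ and $Z$. By Eq.~\eq{neish}, the trajectories of one piece stay close together in these variables. If one of them reaches $\nu=10\Lambda\rho$ before time $t$, all of them have crossed a shell, and Eq.~\eq{kill} removes the piece. The sum $B_t$ of the other pieces equals 1 near the island, and its trajectories stay in $\nu\leq10\Lambda\rho$.

The two A orbits contribute equally, which cancels the factor $\frac12$ in the projector for $x\leftrightarrow y$. The term containing the exchange is negligible, since the retained trajectories stay near their own axis. In both cases we have therefore shown that
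\beq\label{loc}
\M\,\Tr_{\rm EES}[\chi_1(H)U(t)]=\M\,\Tr_+[\chi_1(H)U(t)B_t]+O(\hbar^\infty),
\eeq
where for short repetitions $B_t$ is a fixed cutoff near A. From here on $\al$ is real.

\subsection{Short repetitions}
\label{short}

Let $\psi=1$ near $T,2T,\dots,RT$, and let it vanish near the other multiples of $T$. At $\ep=0$ the linearized flow along A is a shear. Hence for bounded times $U(t)B_t$ has a WKB representation as an integral over $(J,p)$ without caustics, with leading amplitude $1+O(\ep)$ on A. We take the trace and integrate over $t$ and $J$ by stationary phase, which is nondegenerate since $G'\neq0$. The $r$-th winding in $\vp$ gives the usual integral over the Poincar\'e section \cite{OH,SS,SZ},
\beq
F_r=\frac{e^{-2\pi ir\vartheta}}{4\pi ir}\left\langle\iint\frac{dy\,dp}{2\pi\hbar}\,
{\cal A}_r\,e^{i{\cal S}_r/\hbar}\right\rangle_{\!\vp}+O(1),
\eeq
with ${\cal A}_r=1+o(1)$ at the origin. This includes the factor $\frac12$ from the projector onto even functions of $y$. The other half of that projector has a nondegenerate stationary point and is contained in the $O(1)$. By Eq.~\eq{nf}, up to terms of weight at least 5,
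\[
{\cal S}_r=rT\left[J_A-\tfrac12bp^2-\tfrac12\ep ay^2+qu^{-3}y^4\right].
\]

The integral over $p$ is nondegenerate. It leaves a phase that is an analytic function of $y^2$ and $\ep$, with one nondegenerate critical point in $y^2$. For $\ep>0$ the critical value is $rS_L/2$, and this continues $S_L$ to $\ep<0$. By the Morse lemma in $y^2$, an odd change of variable turns the phase exactly into $rS_A/2+\hbar(\zeta^4-2X\sqrt r\,\zeta^2)$. The even amplitude is the sum of a constant, a term $O(\hbar^{1/2})\zeta^2$, and a multiple of the derivative of the phase. The last is reduced to higher order by integration by parts. We are led to
\beq
\PP(X)=\int_{-\infty}^\infty e^{i(\zeta^4-2X\zeta^2)}d\zeta .
\eeq
Stationary phase gives $\PP'=O((1+|X|)^{1/2})$ and
\beq\label{asy}
|\PP(X)|^2\sim\frac\pi{2|X|}\times
\begin{cases}1,&X\to-\infty,\\ \big|1+i\sqrt2\,e^{-iX^2}\big|^2,&X\to+\infty .\end{cases}
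\eeq
The $\zeta^2$ term thus has relative size $O(\hbar^{1/2}(1+|X|))=o(1)$. The same estimate applies to the effect of $\M$, which shifts $X$ by $O(\hbar^{1/2}\beta)$. With a constant phase $\theta_r$,
\beq
\M F_r=\frac{e^{i(rS_A/2\hbar+\theta_r)}}{4\pi r\,(2\pi rTb)^{1/2}(rTq\hbar)^{1/4}}
\left[\PP(X\sqrt r)+o\big((1+|X|)^{-1/2}\big)\right].
\eeq

The phases $rS_A/2\hbar$ vary with $E$ at a rate of order $1/\hbar$, and the amplitudes at the smaller rate $O(1+X^2)$. An integration by parts therefore makes different $r$ orthogonal in the energy average. Including negative $r$, we obtain
\beq\label{msshort}
\langle(\M F)^2\rangle_E=\frac D{\hbar^{1/2}}\left\langle\sum_{r=1}^R\frac{|\PP(X\sqrt r)|^2}{r^{7/2}}
+o\!\left(\frac1{1+|X|}\right)\right\rangle_{\!E},
\eeq
where $D=(16\pi^3bT^{3/2}q^{1/2})^{-1}\approx7.9\times10^{-4}$.

\subsection{Long repetitions}

We now require that the support of $\psi$ avoid the multiples of $\TT(0)/2$. By narrowing $\chi_1$ we keep this true for all relevant $u$.

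We quantize the averaging transformation as the product of the unitary operators $\exp(\pm i\rho\,\Op(\Omega_n)/h)$, with each $\Omega_n$ cut off outside $\nu\leq12\Lambda\rho$. The generators are summable, so (b) applies uniformly. By assumption \eq{range}, $e^{-1/C\rho}\leq h^2$. Along the trajectories retained in Eq.~\eq{loc} we may therefore replace $H$ by a self-adjoint operator
\beq\label{model}
H=G(\hat J)+\rho^4\left[\Op(\bar k)+h^2\Op(k_2)\right],
\eeq
where $k_2$ is bounded with all its derivatives.

Only points that the flow of $\bar k$ returns to $Z$ or $-Z$ can contribute to $\Tr_+$. There are two kinds.

The first kind are the resonant tori, on which $\tau$ is a multiple of half the period. They lie in a compact part of the well, away from its centre and from the separatrix. Let $|mn\rangle$ be the Bohr--Sommerfeld states of this part with $J=J_m$, obtained from (c) after modifying $\bar k$ outside the well. Let $C_0=\sum\chi_{mn}|mn\rangle\langle mn|$, where $\chi_{mn}$ is a smooth cutoff in $J_m$ and in the eigenvalue, equal to 1 near the resonant tori. By the functional calculus $C_0$ is a pseudodifferential operator.

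The second kind are the three equilibria $Z_e(J)$. By our choice of $\psi$ they are nondegenerate fixed points, and the centre remains so after the reflection. Let $C_e$ quantize a $\vp$-independent cutoff to $|Z-Z_e|\lesssim h^{1/2-\delta}$, with $J$ restricted as in $B_t$.

Now consider the microsupport of $\chi_1(H)(B_t-C_0-\sum_eC_eC_e^*)$. The flow takes each of its points to a distance $\gtrsim h^{1/2-\delta}$ from both $Z$ and $-Z$. Cut this operator into boxes whose diameter in $(J,Z)$ is a small fraction of that distance. By (b) and the cyclicity of the trace, each box contributes $O(\hbar^\infty)$. Integrating over $t$ gives
\beq\label{split}
\M F=\M\,\Tr_+\Big[g({\cal H})\Big(C_0+\sum_eC_eC_e^*\Big)\Big]+O(\hbar^\infty),
\qquad{\cal H}=\frac{E-H}{h\rho^4}.
\eeq

\paragraph{The equilibria.} Let $\Pi_m$ project onto $J=J_m$, and put $\omega_m=[E-G(J_m)-\rho^4\bar k(J_m,Z_e)]/h\rho^4$. These numbers are spaced by amounts of order $1/\rho$. On the support of $C_e$, $\bar k$ differs from its critical value by $O(h^{1-2\delta})$. In the Hilbert--Schmidt norm we thus have
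\[
\|C_e\Pi_m\|=O(h^{-\delta}),\qquad\|({\cal H}-\omega_m)C_e\Pi_m\|=O(h^{-3\delta}).
\]
Since $|g(\omega)|\leq C[1+(\omega-\omega_m)^2]/(1+\omega_m^2)$, summing over $m$ shows that the equilibria contribute $O(h^{-6\delta})$.

\paragraph{The tori.} Write ${\cal E}(J,I)=G(J)+\rho^4\bar k(J,I)$ and $\omega_{mn}=[E-{\cal E}(J_m,I_n)]/h\rho^4$. By (c) and Eq.~\eq{model}, $\|({\cal H}-\omega_{mn})|mn\rangle\|=O(h)$. We use the inequality
\[
|g(\omega)-g(\omega')|\leq C\,\frac{|\omega-\omega'|+|\omega-\omega'|^2}{1+\omega'^2}.
\]
It shows that $\langle mn|g({\cal H})|mn\rangle$ differs from $g(\omega_{mn})$ by $O(h)/(1+\omega_{mn}^2)$. The sum of these errors over $m$ is $O(h)$. There are $O(1/h)$ values of $n$, so the total error is $O(1)$.

Under the average $\M$, $\mu$ changes by $h\beta/\kappa_0$. Then $\chi_{mn}$ changes by $O(h\beta)$, and $\omega_{mn}$ changes by $-\beta\,\partial_\mu\bar k/\kappa_0+O(h\beta^2)$. The remainders again add up to $O(1)$. The linear shift multiplies $\psi(\tau)$ by $\hat Q(\tau\,\partial_\mu\bar k/\kappa_0)$. We choose $\kappa_0$, depending only on $\psi$ and on the well, so large that this factor is 1. Therefore
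\beq\label{lattice}
\M F=\sum_m\sum_{n\ {\rm even}}\chi_{mn}\,g(\omega_{mn})+O(h^{-6\delta}).
\eeq
The error is at most of order $\hbar^{-0.06}$, whereas $X\gtrsim\hbar^{-0.1}$. So it is $o(X)$.

\paragraph{The mean square.} It remains to evaluate the lattice sum, which we do in the manner of Berry and Tabor \cite{BT76}. Solve ${\cal E}(J,I)=E$ for $J=J_A(E)-\rho^4\lambda(E,I)$. By Eq.~\eq{k0},
\beq\label{hom}
\lambda(E,I)=u^3\lambda_0(I/u^3)+o(1),\qquad u=(4E)^{1/4},
\eeq
with all derivatives. Here $\lambda_0(I)$ is the energy of the well at $\mu=u=1$. It satisfies $\lambda_0'=2\pi/\TT$ and $\lambda_0''<0$.

Linearizing $\omega_{mn}$ and freezing $\chi_{mn}$ around this value of $J$ costs $O(\hbar\rho)$ for each $n$, which is negligible. Poisson summation over $m$ then turns the sum in Eq.~\eq{lattice} into
\[
\sum_{r\neq0}\frac{e^{ir(TJ_A/\hbar-2\pi\vartheta)}}{2\pi ir}\sum_{n\ {\rm even}}
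\chi\;\psi(s_r/{\cal E}_J)\,e^{-is_r\lambda(E,I_n)/h},\qquad s_r=rT\rho .
\]
The actions $I_n$ are spaced by $2h$. A second Poisson summation, with index $j$, gives integrals that are stationary at the points $I_{rj}$ where $s_r\lambda_I=\pi j$. Only a bounded number of $j$ occur, and $\chi=1$ at these points whenever $\psi\neq0$. The term $(r,j)$ has squared modulus
\beq\label{amp}
\frac{\psi(s_r/{\cal E}_J)^2}{8\pi r^2h\,|s_r\lambda_{II}|}.
\eeq
The corrections to stationary phase add up to $O(h^{1/2})$.

The phase of the term $(r,j)$ has the energy derivative $rTJ_A'/\hbar-s_r\lambda_E(E,I_{rj})/h$. For $r\neq r'$ these derivatives differ by an amount of order $|r-r'|/\hbar$. For equal $r$ and different $j$ they differ by an amount of order $1/h$, because Eq.~\eq{hom} and $\lambda_0''<0$ give $\lambda_{EI}\neq0$. The second derivatives of the phase differences obey the same upper bounds. One integration by parts shows that the cross terms are smaller than $X^2$ by a factor $O(h/w+\hbar\log(1/\hbar)/w)=o(1)$.

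The diagonal terms form a Riemann sum in $s$ with step $T\rho$. On the stationary points $s=\pi j/\lambda_I$, so that
\[
\frac{|ds|}{s^3|\lambda_{II}|}=\frac{|d\lambda|}{\pi^2j^2}.
\]
Summing Eq.~\eq{amp} over both signs of $r$, and using $X^2\sim T\lambda_*\rho^4/\hbar$, we find
\beq\label{mslong}
\langle(\M F)^2\rangle_E=\frac{X^2}{4\pi^3}\left[\sum_{j\geq1}\frac1{j^2}
\int_0^{\lambda_*}\psi\big(\tfrac12j\TT(\lambda)\big)^2\,\frac{d\lambda}{\lambda_*}+o(1)\right].
\eeq
We can let $\psi$ increase to 1 almost everywhere. Since $\TT$ is strictly increasing, the sum then tends to $\pi^2/6$, and the mean square to $X^2/24\pi$.

\section{Spectral rigidity}
\label{sec4}

For $L$ levels, which occupy an energy interval of length $\ell$, the rigidity is
\beq
\Delta(L)=\Big\langle\min_{A,B}\frac1\ell\int_{-\ell/2}^{\ell/2}
\big[(N-\bar N)(E+e)-A-Be\big]^2de\Big\rangle_{\!E},
\eeq
where $\bar N$ is the smooth Weyl term. We work in the saturation regime $\hbar^{1-\gamma}\leq\ell=o(w)$, for any fixed $\gamma>0$.

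\subsection{Lower bound for the rigidity}

Our main result is the following. \emph{Let $\al$ be averaged over any interval of length at least $\hbar^{3/4}$ on which $|\al-10|\log^2(1/\hbar)\to0$. Then the rigidity of the class EES satisfies, as $\hbar\to0$,}
\beq\label{main}
\boxed{\;\langle\Delta(L)\rangle_\al\geq(1-o(1))\left\langle
\frac D{\hbar^{1/2}}\sum_{r=1}^\infty\frac{|\PP(X\sqrt r)|^2}{r^{7/2}}
+\frac{X_+^2}{24\pi}\right\rangle_{\!E,\al}\;}
\eeq
\emph{where $X_+=\max(X,0)$.}

To prove it, note first that the series in Eq.~\eq{main} is bounded above and below by multiples of $1/(1+|X|)$. This follows from Eq.~\eq{asy}, from $\PP(0)\neq0$ and from continuity. The terms with $r>R$ are a fraction $O(R^{-5/2})$ of it.

By subdivision, it suffices to treat intervals of length between $\hbar^{3/4}$ and $2\hbar^{3/4}$. On such an interval we fix $\rho^2$ at the central value of $\ep$. Let $F_1$ and $F_2$ be the functions \eq{F} for short and long repetitions. If $\ep<\hbar^{2/5}$ somewhere on the interval, we set $F_2=0$. Nothing is lost, because $X_+^2$ is then negligible against the first term.

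Fix $\al$ and an energy window of length $\ell$, and let $f$ be the residual of the best fit, set to zero outside the window. The two filters have kernels that decay rapidly beyond the distance $\hbar$, and all their moments vanish. Moreover $N$, $A$ and $B$ are polynomially bounded. Consequently, at a distance greater than $\hbar^{1-\gamma/2}$ from the ends of the window, filtering $f$ gives $F_1$ and $F_2$ up to $O(\hbar^\infty)$. The two multipliers lie between 0 and 1 and have disjoint supports. Plancherel's theorem thus gives
\[
\int f^2\,dE\geq\int(F_1^2+F_2^2)\,dE-O(\hbar^\infty),
\]
where the right integral runs over the shortened window. We average this over the position of the window. Then $\Delta(L)$ is at least $1-o(1)$ times the mean of $F_1^2+F_2^2$ over $|E-\frac14|\leq w-\ell$, up to $O(\hbar^\infty)$.

Next, $\M$ is a convolution in $\al$ whose multiplier is bounded by $1+O(\hbar^\infty)$. Its range is $\hbar^{1-\delta}/\kappa=O(\hbar^{0.79})$, which is small compared with $\hbar^{3/4}$. So the integral of $F_i^2$ over the interval of $\al$ is at least $1-o(1)$ times that of $(\M F_i)^2$ over a slightly shortened interval.

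We now insert Eqs.~\eq{msshort} and \eq{mslong}. The shortenings cost a factor $1-o(1)$, since the quantity averaged in Eq.~\eq{main} varies only by a bounded factor over the windows. Finally, after taking $\hbar\to0$, we let $R\to\infty$ and let the long-time filter increase to 1. This proves Eq.~\eq{main}.

\subsection{Bifurcation effects at and beyond the peak}

For $|\ep|\lesssim\hbar^{1/2}$ the first term of Eq.~\eq{main} dominates. Its part with $r=1$ is the contribution studied in Ref.~\cite{GBRS}, reduced to the class EES. The expansion
\[
|\PP(X)|^2=\tfrac14\Gamma(\tfrac14)^2+\pi X+O(X^2)
\]
shows the rise above the bifurcation reported there. Equation \eq{main} adds all repetitions, and shows that on average the rest of the spectrum cannot cancel this peak.

Beyond the peak the first term falls like $1/\ep$, while the second grows:
\beq\label{law}
\frac{X^2}{24\pi}=\frac{S_A-S_L}{48\pi\hbar}\sim\frac{11\pi}{88128\,{\bf K}^3}\,\frac{\ep^2}\hbar .
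\eeq
The coefficient has a simple meaning. At fixed energy, $X^2/2\pi$ of the values $J_m$ fall inside the island. Each carries a ladder of transverse levels, whose staircase fluctuates like a sawtooth of variance $1/12$. Equation \eq{mslong} shows that these variances add.

The bound therefore has a minimum of order $\hbar^{-1/3}$ at $\ep\asymp\hbar^{1/3}$, and it passes the height of the peak at $\ep\asymp\hbar^{1/4}$. The last expression in Eq.~\eq{law} is only about $0.06$ for $\ep=1$ and $1/\hbar=10^3$. This is consistent with the decrease between $\al=10.5$ and $\al=11$ observed in Ref.~\cite{GBRS}, at values of $1/\hbar$ of this order.

Equation \eq{main} holds along every sequence that satisfies \eq{range}. Hence there is an $\eta>0$ such that it holds, with the prefactor $\frac12$, for all $|\ep|\leq\eta/\log^2(1/\hbar)$ and all small $\hbar$. At the upper end of this range,
\beq\label{top}
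\langle\Delta(L)\rangle_\al\gtrsim\frac1{\hbar\log^4(1/\hbar)} .
\eeq
For any fixed interval of couplings with $10$ as an interior point or left end point, it follows that
\beq\label{fixed}
\langle\Delta(L)\rangle_\al\gtrsim\frac1{\hbar\log^6(1/\hbar)} .
\eeq
For comparison, the competition among bifurcations of fixed repetition number \cite{BKS,KPS} yields the order $\hbar^{-1/2}$ for the parameter-averaged second moment of the staircase. It does not account for the variance in Eq.~\eq{fixed}.

\section{Conclusions}

We have bounded the rigidity of the quartic oscillator from below on both sides of a pitchfork bifurcation, without a random matrix hypothesis or a diagonal approximation. The peak at $S_A-S_L\approx\hbar$ turns out to be only a local maximum of this bound. Further out, the newborn island contributes a term linear in the action difference, which almost reaches the integrable order while the island still occupies a vanishing fraction of phase space.

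Our result is a lower bound for a short average over $\al$. We have not proved a matching upper bound, which would require control of the chaotic sea, nor a bound for each single $\al$. The shape of the well drops out of the coefficient in Eq.~\eq{law}. This suggests the same law for the islands born at other bifurcations, but a proof would need a substitute for the nonnegative perturbation $W$.

\end{document}
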